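# Hamiltonian structure of 2+1 dimensional de Sitter gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hamiltonian reduction of 2+1 dimensional gravity coupled to point particles is extended from $\Lambda=0$ to every $\Lambda>0$, for any number of particles and arbitrary momenta. On slices of mean curvature $K=2\sqrt\Lambda$, Einstein's equations are equivalent to Hamilton's equations for the hamiltonian of the flat theory, provided the total deficit angle decreases linearly in time. The flow is analytic up to future infinity, and almost every solution reaches future infinity without collisions. A Lax pair gives $4\mathcal N-6$ independent constants of motion. The two body problem is solved in closed form, classically and quantum mechanically.

## 1 Introduction

For $\Lambda=0$ the field of $\mathcal N$ spinless particles in an open universe can be eliminated in the maximally slicing gauge [1,2]. What remains is a hamiltonian system for the positions and momenta. Its hamiltonian is $H=\ln s^2$, where $s^2|z|^{-2\mu}$ is the asymptotic form of the conformal factor [3,4]. The argument of [3,4] relied on Polyakov's conjecture, which was later proved [5,6]. Analyticity of the accessory parameters for distinct singularities is established in [7], and the slow three body problem is solved in [8].

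Less is explicit for $\Lambda>0$. There are static solutions [9], isotropically expanding ones [10], and a Chern–Simons description [11]. There are also parametrizations and foliations of closed universes whose cone angles are all smaller than $\pi$ [12]. To our knowledge no counterpart of the reduced dynamics of [3–5] has been given.

We construct it here, under the same restriction as in the flat theory: the total deficit angle $2\pi\mu$ is less than $2\pi$. The result is
$$
\dot z_n=\frac{\partial H}{\partial P_n},\qquad \dot P_n=-\frac{\partial H}{\partial z_n},\qquad \dot\mu=-2\sqrt\Lambda,\qquad H=\ln s^2(z,P,\mu). \tag{1}
$$
The theorem of [3–5] is the case $\Lambda=0$. Our proof does not use the apparent singularities as coordinates, so it also holds where they merge with each other or with a particle.

Sections 2–4 derive (1). Section 5 treats global existence, sect. 6 the constants of motion, and sect. 7 the quantum two body problem. The method does not apply to $\Lambda<0$.

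## 2 The gauge $K=2\sqrt\Lambda$

We write the ADM metric as
$$
ds^2=-N^2dt^2+e^{-w}|dz+\beta\,dt|^2 ,
$$
and define the extrinsic curvature by $(\partial_t-\mathcal L_\beta)g_{ij}=2NK_{ij}$. Away from the sources, Einstein's equations say that space-time has constant curvature $\Lambda$. They consist of the Codazzi equation, the Gauss equation $\frac12R^{(2)}=\Lambda-\det K^i_{\,j}$, and
$$
(\partial_t-\mathcal L_\beta)K_{ij}=\nabla_i\nabla_jN+N(K_{ik}K^k_{\,j}+\Lambda g_{ij}).
$$
We choose slices on which
$$
K_{ij}dx^idx^j=\tfrac K2e^{-w}|dz|^2-p\,dz^2-\bar p\,d\bar z^2,\qquad K=2\sqrt\Lambda .
$$
This choice is known to remove $\Lambda$ from the constraints. Its analogue is used for initial data in 3+1 dimensions [13], and it underlies the theory of surfaces of mean curvature one [14].

It removes $\Lambda$ from the evolution of the traceless part $A_{ij}$ as well, since $(\partial_t-\mathcal L_\beta)A=\nabla\nabla N+NA^2$. With $V=2|p|^2e^w$, the complete system is
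$$
p_{\bar z}=0,\qquad w_{z\bar z}=V, \tag{2}
$$
$$
N_{z\bar z}=VN,\qquad \beta_{\bar z}=2N\bar p\,e^w, \tag{3}
$$
$$
\dot p=\beta p_z+2\beta_zp-N_{zz}-w_zN_z, \tag{4}
$$
$$
\dot w=-KN-2\,\mathrm{Re}(\beta_z-w_z\beta). \tag{5}
$$
The cosmological constant survives in a single term of (5). Without matter, $p=\beta=0$, $N=1$, $w=-Kt$ is the planar patch of de Sitter space.

## 3 De Sitter gravity coupled to particles

Take $\mathcal N\ge2$ particles with deficit angles $2\pi\mu_n>0$ and $m=\sum\mu_n<1$. We fix the translations by $z_1=0$ and write $r_n=|z-z_n|$. The boundary conditions are the following.

* At $z_n(t)$, the functions $w-\mu_n\ln r_n^2$ and $N$ are bounded, $\beta$ is continuous, and $\dot z_n=-\beta(z_n)$.
* At infinity, $w=\mu\ln|z|^2+O(1)$ with $0<\mu<1$, $N=\ln|z|^2+O(1)$, and $\beta=o(|z|)$.

The last two conditions fix the unit of time and exclude rotations and dilatations of the frame. The functions $z_n(t)$ and $\mu(t)$ are taken to be $C^1$.

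### 3.1 The constraints

Since $w$ is subharmonic with logarithmic growth, $V$ is integrable. Hence $p$ has at most simple poles and is $O(z^{-2})$ at infinity:
$$
p=\sum_n\frac{P_n}{z-z_n},\qquad \sum_nP_n=0 .
$$
As in the flat theory, the diffeomorphism constraint identifies $P_n/4G_N$ with the momentum conjugate to $z_n$.

The comoving case $p=0$ has constant lapse and is excluded by our normalization of $N$. The phase space $\Gamma$ therefore has coordinates $(z_n,P_n)_{n\ge2}$, with distinct positions and $P\ne0$. The divergence theorem gives
$$
\int V\,d^2z=\pi\kappa,\qquad \kappa=\mu-m>0 .
$$

**Lemma 1.** *For $(z,P)\in\Gamma$ and $m<\mu<1$, eq. (2) has a unique solution $w$ with the stated behavior. The function $w-\ln\kappa$ is real analytic in $(z_n,P_n,\mu)$ up to and including $\kappa=0$.*

*Proof.* We use Picard's theorem [15]. Given cone orders $b_i>-1$ on the sphere with $\sum b_i<-2$, there is a unique conformal metric of given constant negative curvature whose density is comparable to $|\zeta|^{2b_i}$ at the cone points.

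Eq. (2) says that $V|dz|^2$ has curvature $-2$. Its orders are those of $p\,dz^2$, increased by $\mu_n$ at $z_n$ and by $2-\mu$ at infinity. They exceed $-1$ and add up to $-2-\kappa$. This gives existence and uniqueness.

For the dependence on the parameters, write
$$
w=\ln\kappa+\sum_n\mu_n\ln r_n^2+\kappa\ln(1+|z|^2)+c+\kappa v, \tag{6}
$$
where $c$ is constant and $v$ has zero mean on the round sphere. With $\Delta_0=(1+|z|^2)^2\partial_z\partial_{\bar z}$, the equation becomes
$$
\Delta_0v+1=We^{c+\kappa v},\qquad W=2|p|^2(1+|z|^2)^{2+\kappa}\prod_nr_n^{2\mu_n}.
$$
Here $W\in L^q(S^2)$ for some $q>1$, so $v\in W^{2,q}$. At $\kappa=0$ there is also a unique solution, with $e^{-c}$ equal to the mean of $W$.

Near a configuration $z^0$, pull the equation back by $z\mapsto z+\sum_n(z_n-z_n^0)\chi_n(z)$. The $\chi_n$ are cutoffs with disjoint supports, equal to 1 near $z_n^0$. The singular points are now fixed, and the equation is an analytic map of $(c,v)$ and the parameters into $L^q$. Its linearization
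$$
(\delta c,\delta v)\mapsto\Delta_0\delta v-We^{c+\kappa v}(\delta c+\kappa\,\delta v)
$$
is Fredholm of index zero. For an element of the kernel, multiplying by $\delta c+\kappa\,\delta v$ and integrating gives $\delta c+\kappa\,\delta v=0$. Then $\Delta_0\delta v=0$, so $\delta v=\delta c=0$. This holds also at $\kappa=0$, and the analytic implicit function theorem concludes the proof. ∎

We define
$$
H=\ln s^2=-\lim_{z\to\infty}(w-\mu\ln|z|^2),\qquad
\gamma(z)=\frac1\pi\int 2\bar p(y)e^{w(y)}\frac{z}{y(z-y)}\,d^2y ,
$$
so that $\gamma_{\bar z}=2\bar pe^w$ and $\gamma(0)=0$. We put $\gamma_n=\gamma(z_n)$.

Functions in $W^{2,q}$ are Hölder continuous. Thus, for some $a>0$, the functions $w-\mu_n\ln r_n^2$ and $\gamma$ differ from their values at $z_n$ by $O(r_n^a)$. At infinity,
$$
w=\mu\ln|z|^2-H+O(|z|^{-a}),\qquad\gamma=O(|z|^{1-a}).
$$
By Lemma 1 these expansions can be differentiated in the parameters, at fixed $z-z_n$ near $z_n$. By interior estimates on dyadic annuli they can also be differentiated in $z$.

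We shall repeatedly use the following maximum principle.

**(MP)** *If $f$ is bounded above and $f_{z\bar z}\ge Vf$ away from the particles, then $f\le0$.*

Indeed $\max(f,0)$ is bounded and subharmonic, hence constant, and the constant must vanish because $V\not\equiv0$.

From now on a prime denotes $\partial/\partial\mu$ at fixed $z,z_n,P_n$. Differentiation shows that (3) is solved by
$$
N=w',\qquad\beta=\gamma'. \tag{7}
$$
The first formula is that of [2]. By (MP) and Harnack's inequality, $N$ is unique and positive. The shift is unique by Liouville's theorem and the condition $\beta(z_1)=0$.

### 3.2 The equations of motion

Consider the combinations
$$
J=w_z-p\gamma,\qquad B=\gamma_z-w_z\gamma+\tfrac12p\gamma^2 .
$$
Together with $p$, they are a classical form of Wakimoto's currents. Such currents also appear in the relation between the $H_3^+$ model and Liouville theory [16].

By (2), $J_{\bar z}=B_{\bar z}=0$. The expansions above then give
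$$
J=\sum_n\frac{j_n}{z-z_n},\qquad j_n=\mu_n-P_n\gamma_n,\qquad\sum_n j_n=\mu,
$$
$$
B=\sum_n\frac{b_n}{z-z_n},\qquad b_n=-\mu_n\gamma_n+\tfrac12P_n\gamma_n^2 .
$$
It follows that
$$
T\equiv J_z+\tfrac12J^2-pB=w_{zz}+\tfrac12w_z^2-p_z\gamma-2p\gamma_z \tag{8}
$$
is the rational function
$$
T=\sum_n\left[\frac{\frac12\mu_n^2-\mu_n+P_n\gamma_n}{(z-z_n)^2}+\frac{C_n}{z-z_n}\right],\qquad
C_n=\sum_{k\ne n}\frac{j_nj_k-P_nb_k-P_kb_n}{z_n-z_k}.
$$
Differentiating the definitions of $B$ and $T$ in $\mu$ gives two identities:
$$
Y\equiv\beta_z-w_z\beta=B'+J'\gamma,\qquad J'_z+w_zJ'-T'=pY. \tag{9}
$$

**Theorem 1.** *The solutions of Einstein's equations with the above boundary conditions are exactly the metrics given by Lemma 1 and (7) along the solutions of*
$$
\dot z_n=-\gamma_n',\qquad\dot P_n=-C_n',\qquad\dot\mu=-K. \tag{10}
$$

*Proof.* Eqs. (2) and (3) have been solved, and the first of (10) is the condition $\dot z_n=-\beta(z_n)$. By (7) and (8), eq. (4) reads
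$$
\dot p=-T' . \tag{11}
$$
The double poles of the two sides agree because of the first of (10). The simple poles agree if and only if the second holds.

It remains to impose (5), which is the vanishing of
$$
f=\dot w+KN+2\,\mathrm{Re}\,Y .
$$
From (2) and (9),
$$
\dot w_{z\bar z}=V\dot w+2\,\mathrm{Re}(\dot p\,\gamma_{\bar z}),\qquad
Y_{z\bar z}=(J'_z+w_zJ')\gamma_{\bar z}.
$$
Adding these, and using (9), (11) and $p\gamma_{\bar z}=V$, we find $f_{z\bar z}=Vf$.

Near $z_n$ we have $\dot w=-2\,\mathrm{Re}(\dot z_nw_z)+O(1)$. Since $b_n'=-j_n\gamma_n'$ and $j_n'=-P_n\gamma_n'$, we also have
$$
Y=-\gamma_n'\,\frac{j_n+P_n\gamma}{z-z_n}+O(1)=\dot z_nw_z+O(1).
$$
The singular parts cancel, so $f$ is bounded at the particles.

At infinity $Y\to0$, so $f=(\dot\mu+K)\ln|z|^2+O(1)$. Applying (MP) to $\pm[f-(\dot\mu+K)N]$ gives
$$
f=(\dot\mu+K)N .
$$
Thus (5) holds if and only if $\dot\mu=-K$. ∎

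The law $\dot\mu=-K$ expresses the redshift of the kinetic energy $\kappa$ by the expansion.

The singular lines are ordinary spinless particles. Near $z_n$, the norm of $K_{ij}$ times the line element is $O(r_n^{\mu_n-1}+r_n^{-\mu_n})|dz|$. This is integrable along rays, and its integral over small circles tends to zero. So when the slice is developed into de Sitter space, its tip and its unit normal have limits, and the holonomy fixes both. The holonomy is therefore the rotation by the deficit angle about a timelike geodesic. As it does not depend on $t$, the tip moves along that geodesic.

At infinity $T\sim(\frac12\mu^2-\mu)/z^2$. With $D=\sum P_nz_n$ and $\alpha=1-\mu$, eq. (11) therefore gives $\dot D=\alpha$. Since $\dot\alpha=K$, the quantity
$$
\theta^2=\alpha^2-2KD \tag{12}
$$
is conserved. So is $\mathrm{Im}\,D$, which is proportional to the angular momentum.

### 3.3 Two particles

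Put $z=z_2$ and $P=P_2$. From $\sum j_n=\mu$ we get $\gamma_2=-\kappa/P$, and then $C_2=(\mu_1\mu_2+m\kappa+\frac12\kappa^2)/z$. Hence $\dot z=1/P$ and $\dot P=-\mu(t)/z$. For $\Lambda>0$ the general solution is
$$
z=z_0\left(\frac{\alpha-\theta}{\alpha+\theta}\right)^{1/\theta},\qquad
Pz=\frac{\alpha^2-\theta^2}{2K},\qquad\alpha=\alpha_0+Kt , \tag{13}
$$
with $z=z_0e^{-2/\alpha}$ when $\theta=0$.

The solution is regular for $0<\alpha\le1-m$ unless $\theta$ is real and $0<|\theta|\le1-m$. The individual masses do not enter (13), which is the de Sitter form of 't Hooft's conjecture [17]. As $K\to0$ we recover the flat solution $z\propto D^{1/\alpha}$ of [1].

## 4 The $\mathcal N$ body hamiltonian

**Theorem 2.** *On the whole of $\Gamma$,*
$$
\frac{\partial H}{\partial P_n}=-\gamma_n',\qquad\frac{\partial H}{\partial z_n}=C_n' .
$$
*Hence (10) is the hamiltonian system (1).*

*Proof.* As in [5] we use Green's formula, but we vary $z_n$ and $P_n$ directly. Let $u=\delta w$ be the variation at fixed $\mu$. It obeys $u_{z\bar z}=Vu+2\,\mathrm{Re}(\delta p\,\gamma_{\bar z})$. Since $\beta_{\bar z}=N\gamma_{\bar z}$, the function
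$$
F=Nu_z-uN_z-2\beta\,\delta p
$$
satisfies $\mathrm{Re}\,F_{\bar z}=0$. The value of $\mathrm{Re}\,\frac1{2\pi i}\oint F\,dz$ on a large circle is thus the sum of its values on small circles around the particles.

At infinity $u\to-\delta H$ and $N_z\sim1/z$, while the other terms of $F$ are $o(1/|z|)$. The large circle gives $\delta H$.

Near $z_n$ we separate the translation of the singularity:
$$
u=\tilde u-w_z\delta z_n-w_{\bar z}\delta\bar z_n,\qquad
\delta p=\frac{\delta P_n}{z-z_n}-p_z\delta z_n+O(1).
$$
Both $\tilde u$ and $N$ are bounded, with gradients $O(r_n^{a-1})$, so $\tilde u$ does not contribute in the limit. The term in $\delta P_n$ gives $-2\,\mathrm{Re}(\gamma_n'\delta P_n)$.

After conjugating the term in $\delta\bar z_n$, the rest is $-\mathrm{Re}\,\frac{\delta z_n}{2\pi i}\oint\Omega$, where
$$
\Omega=(Nw_{zz}-w_zN_z-2\beta p_z)\,dz-(NV-w_zN_{\bar z})\,d\bar z .
$$
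Using (3), the relation $p\beta_{\bar z}=NV$ and the $\mu$ derivative of (8), one finds
$$
\Omega=-2T'dz+d(Nw_z+2N_z-4p\beta).
$$
This part therefore gives $2\,\mathrm{Re}(C_n'\delta z_n)$. Altogether,
$$
\delta H=2\,\mathrm{Re}\sum_n(C_n'\,\delta z_n-\gamma_n'\,\delta P_n). \qquad ∎
$$

The next property of $H$ is what will control close encounters.

**Lemma 2.** *Fix the positions and $\mu$, and consider a complex line $P+\tau e$ in momentum space. Then for every $R>0$,*
$$
\int_{|\tau|<R}|\partial_\tau H|\,d^2\tau\le2\pi R .
$$

*Proof.* Differentiating (2) twice gives
$$
(\partial_z\partial_{\bar z}-V)\,w_{\tau\bar\tau}=2e^w|p_\tau+pw_\tau|^2\ge0 .
$$
The function $w_{\tau\bar\tau}$ is bounded, so it is nonpositive by (MP). Letting $z\to\infty$ gives $H_{\tau\bar\tau}\ge0$.

By uniqueness, $H(\lambda P)=H(P)+\ln|\lambda|^2$. Hence $H=\ln|\tau|^2+H(e)+o(1)$ for large $\tau$. It follows that $H-H(e)=\int\ln|\tau-\tau'|^2d\varpi(\tau')$ for a probability measure $\varpi$, which is a point mass if the line passes through $P=0$. The claim now follows from $\int_{|\tau|<R}d^2\tau/|\tau-\tau'|\le2\pi R$. ∎

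## 5 Future infinity and global existence

In this section and the following ones $\Lambda>0$. We choose the origin of time so that $\kappa=-Kt$.

The hamiltonian $\hat H=H+\ln\kappa$ generates the same flow as $H$. By Lemma 1 it is analytic on $\Gamma\times[m,1)$. At the endpoint,
$$
\hat H\big|_{\mu=m}=\ln\left[\frac2\pi\int|p|^2\prod_nr_n^{2\mu_n}\,d^2z\right],
$$
which is the slow motion hamiltonian of [8].

This endpoint is future infinity. With $\kappa=\eta^2$ the metric becomes
$$
ds^2=\frac1{\eta^2}\left[-(\kappa N)^2\frac{d\eta^2}{\Lambda}+\kappa e^{-w}\Big|dz-\frac{\beta\,\eta\,d\eta}{\sqrt\Lambda}\Big|^2\right].
$$
By (6), the bracket is regular at $\eta=0$ away from the particles. There $\kappa N=1$ and $\kappa e^{-w}=e^{\hat H}\prod r_n^{-2\mu_n}$. The proper time of each particle diverges as $\eta\to0$.

**Theorem 3.** *Every point of $\Gamma$ is the limit at future infinity of exactly one solution. For each $\mu_0\in[m,1)$, the solution through almost every point of $\Gamma$ at $\mu=\mu_0$ exists on the whole interval $m\le\mu<1$. The evolution between any two times, future infinity included, is an analytic canonical transformation between open sets of full measure.*

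The first statement follows from the analyticity of $\hat H$, and the third follows from the second. To prove the second we need estimates which are uniform as the particles cluster.

Fix $\mu_*<1$ and put $\alpha_*=1-\mu_*$. Below, $m<\mu\le\mu_*$, and the constants $C$ depend only on the masses, $\mu_*$ and $K$. Define
$$
\rho=\max|z_i-z_j|,\qquad\epsilon=\frac{\min_{i\ne j}|z_i-z_j|}\rho,\qquad
\ell=1-\ln\epsilon,\qquad L=e^{\hat H/2}\rho^{\alpha}.
$$
The quantity $L$ measures the size of the system with the expansion factored out.

**Lemma 3.**

*(a) $|D|\le CL$. If a set $I$ of particles is at distance $d$ from the others, then $d\,|\sum_{I}P_n|\le CL(d/\rho)^{\alpha}$.*

*(b) $L\le C\rho\max|P_n|$.*

*(c) $|\hat H'-\ln\rho^2|+L|\dot\rho|/\rho\le C\ell$.*

*Proof.* The statements are invariant under $z_n\to\lambda z_n$, $P_n\to P_n/\lambda$, so we take $\rho=1$. Let $d\nu=V\,d^2z/\pi\kappa$, which is a probability measure. Then
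$$
w=\ln\frac\kappa{\tilde L^2}+\sum_n\mu_n\ln r_n^2+\kappa\int\ln\frac{|z-y|^2}{(1+|y|)^2}\,d\nu(y),
$$
where $\ln\tilde L^2=\ln L^2-\kappa\int\ln(1+|y|)^2d\nu$. In particular
$$
e^w\le\kappa\tilde L^{-2}(1+|z|)^{2\kappa}\prod_nr_n^{2\mu_n}. \tag{14}
$$

Let $\mathcal B_r$ be a disc of radius $r\le3$ centered in $|z|\le1$. Jensen's inequality for the probability measure $(\sum\mu_n\delta_{z_n}+\kappa\nu)/\mu$ gives
$$
\int_{\mathcal B_r}e^{-w}\le\frac{\tilde L^2}\kappa\,\sup_y\int_{\mathcal B_r}\Big(\frac{1+|y|}{|z-y|}\Big)^{2\mu}d^2z\le C\frac{\tilde L^2}\kappa r^{2\alpha}.
$$
Since $\int|p|^2e^w=\pi\kappa/2$, the Cauchy–Schwarz inequality yields
$$
\int_{\mathcal B_r}|p|\le C\tilde Lr^{\alpha}. \tag{15}
$$

The function $z^2p$ is holomorphic in $|z|>1$, infinity included. So (15) with $r=3$ gives $|p|\le C\tilde L|z|^{-2}$ for $|z|\ge2$. This bounds $D$, and together with (14) it gives
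$$
d\nu\le C|z|^{2\mu-4}d^2z\qquad(|z|\ge2). \tag{16}
$$
Hence $\tilde L\le L\le C\tilde L$.

With $\chi=\max(0,1-\mathrm{dist}(z,I)/d)$ we have $\pi\sum_IP_n=-\int p\,\chi_{\bar z}$. Applying (15) with $r=d$ completes (a). Inserting (14) into $\int d\nu=1$ gives (b).

For (c), note that $|P_n|\le CL/\epsilon$ by (a). By (14) and (16), the density of $\nu$ then has $L^q$ norm at most $C\epsilon^{-2}$ for a fixed $q>1$. Split the next integral at $|z-y|=\epsilon^{2q/(q-1)}$ and use Hölder's inequality on the inner part:
$$
\sup_y\int\ln^+\frac1{|z-y|}\,d\nu(z)\le C\ell . \tag{17}
$$

By (3) and the behavior of $N$ at infinity, $d\omega=\kappa N\,d\nu$ is also a probability measure, and
$$
N=-H'+\int\ln|z-y|^2d\omega(y).
$$
Integrating this against $\nu$ gives $\hat H'=\iint\ln|z-y|^2\,d\omega\,d\nu$. Put $M=\int\ln(1+|y|)^2d\omega$, which is finite. From (16) and (17),
$$
-C\ell\le\hat H'\le C+M,\qquad\kappa N\le C\ell+M+\ln(1+|z|)^2 .
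$$
By (16) we can fix $R$, independent of the data, with $\int_{|y|>R}\ln(1+|y|)^2d\nu\le\frac12$. Inserting the bound on $\kappa N$ in the part $|y|>R$ of $M$ gives $M\le C\ell+M/2$. Thus $M$ and $|\hat H'|$ are at most $C\ell$.

Finally, let $|z_i-z_j|=1$. The integral representation of $\beta=\gamma'$, the Cauchy–Schwarz inequality and (14) give
$$
|\dot z_i-\dot z_j|^2\le\frac1{\pi^2}\int VN\,\int\frac{2Ne^w}{r_i^2r_j^2}\le\frac{C\ell}{L^2}.
$$
This bounds $\dot\rho$. ∎

*Proof of Theorem 3.* We use the invariance of the Liouville measure to show that trajectories avoid the singular set, in the manner of [18].

Restrict to the invariant set $|\mathrm{Im}\,D|\ge c>0$; from here on the constants may depend on $c$. By Lemma 3(a), $L$ is bounded below on this set. Along the flow,
$$
\frac d{dt}\ln L=-\frac K2(\hat H'-\ln\rho^2)+\alpha\frac{\dot\rho}\rho .
$$
By Lemma 3(c), the locally Lipschitz function $X=|\ln L|+|\ln\rho|$ therefore obeys
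$$
|\dot X|\le C\ell . \tag{18}
$$
Put $\Phi=e^{-2\mathcal NX}\epsilon^{-\alpha_*/2}$. If $x_0$ is the separation of the closest pair, then
$$
|\dot\Phi|\le C\,\Phi\,(\ell+|\dot x_0/x_0|). \tag{19}
$$
We claim that the right hand side is integrable for the Liouville measure, uniformly in $\mu$.

For almost every configuration the mutual distances are distinct. Join the particles by their minimal spanning tree. There are finitely many possible trees, and we treat each separately. The edge vectors $x_e$, and the total momenta $\Pi_e$ on one side of each edge, are canonical coordinates. The vector $x_0$ is one of the edges, and the two sides of an edge $e$ are at distance $|x_e|$.

Put $u_e=|x_e|/\rho\le1$. On the shell $k\le X<k+1$, Lemma 3(a) gives
$$
|\Pi_e|\le R_e=Ce^ku_e^{\alpha_*}/|x_e| .
$$
We integrate over this polydisc, applying Lemma 2 to $\dot x_0=\partial H/\partial\Pi_0$:
$$
\int\Big(\ell+\Big|\frac{\dot x_0}{x_0}\Big|\Big)\prod_e d^2\Pi_e\le C\Big(\ell+\frac1{R_0|x_0|}\Big)\prod_eR_e^2
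\le Ce^{2(\mathcal N-1)k}\,\epsilon^{-\alpha_*}\prod_e\frac{u_e^{2\alpha_*}}{|x_e|^2}.
$$
Since $u_0=\epsilon$, the shell contributes at most
$$
Ce^{-2k}\int_{|\ln\rho|\le k+1}\prod_eu_e^{\alpha_*/2}\,\frac{d^2x_e}{|x_e|^2}\le C(k+1)e^{-2k},
$$
because each dyadic range of $\rho$ contributes a constant. The sum over $k$ converges, which proves the claim.

The time interval $m<\mu\le\mu_*$ is finite, and the flow preserves the Liouville measure wherever it is defined. By Tonelli's theorem, $\int|\dot\Phi|\,dt$ is finite along almost every maximal trajectory in this interval.

On such a trajectory $\Phi$ is bounded, so $\ell\le\mathrm{const}\,(1+X)$. Then (18) and Gronwall's lemma bound $X$, and hence $\ell$. By Lemma 3(a) and (b), the momenta stay bounded and away from $P=0$. The trajectory thus remains in a compact subset of $\Gamma$, and so it extends to the whole interval $m\le\mu\le\mu_*$.

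Let $c\to0$ and $\mu_*\to1$ along sequences. The set $\mathrm{Im}\,D=0$ has measure zero, so the proof is complete. ∎

## 6 Constants of motion

For $\Lambda=0$ the motion is an isomonodromic deformation [2]. Here we find the same property for a system in which one current is shifted by $K$. Define
$$
\mathcal A(z)=\begin{pmatrix}J/2&B+K\\-p/2&-J/2\end{pmatrix}.
$$

**Theorem 4.** *The $SL(2,\mathbb C)$ monodromy of $\psi_z=\mathcal A\psi$ is constant along (1), up to conjugation. At each time, on an open subset of $\Gamma$ of full measure, its traces contain $4\mathcal N-6$ independent real functions. There they determine the state locally up to the rescaling $(z_n,P_n)\to(\lambda z_n,P_n/\lambda)$, $\lambda\in\mathbb C^*$.*

The remaining factor $\lambda(t)$ follows by a quadrature, since $\dot z_2/z_2$ is invariant under the rescaling.

*Proof.* Set
$$
E=\dot\gamma+K\beta+B'\gamma+\tfrac12J'\gamma^2+2e^w\overline{J'},\qquad
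\mathcal U=\begin{pmatrix}-B'/2&E\\J'/2&B'/2\end{pmatrix}.
$$
Eq. (5) reads $\dot w=-KN-Y-\bar Y$. Together with (9) and (11) it gives
$$
E_{\bar z}=2e^w\,\overline{(\dot p+J'_z+w_zJ'-pY)}=0 .
$$
So $\mathcal U$ is holomorphic and single valued away from the particles.

The equation $\dot{\mathcal A}-\mathcal U_z+[\mathcal A,\mathcal U]=0$ has the three components
$$
\dot p+T'=0,\qquad
\dot J+B'_z+(B+K)J'+pE=0,\qquad
\dot B+JE+(B+K)B'=E_z . \tag{20}
$$
The first is (11).

For the second, differentiate $J=w_z-p\gamma$ in time. Use $\partial_z\bar Y=2pe^w\overline{J'}$, eliminate $\dot\gamma$ in favor of $E$, and substitute
$$
\gamma_z=B+J\gamma+\tfrac12p\gamma^2 . \tag{21}
$$
All terms containing $\gamma$ cancel by (11), and the second equation remains.

For the third, differentiate $E$ in $z$, using (21) and its derivatives in $t$ and $\mu$. The result is
$$
E_z=[\dot B+JE+(B+K)B']+[\dot J+B'_z+(B+K)J'+pE]\,\gamma+\tfrac12[\dot p+T']\,\gamma^2 .
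$$
The last two brackets vanish. This proves (20), and hence the constancy of the monodromy.

By Theorem 3 it is enough to count the independent traces at future infinity. There $\gamma=0$, so $B=0$ and $J=\sum\mu_n/(z-z_n)$. The first component of $\psi$ then obeys
$$
y_{zz}=\tfrac12\left(J_z+\tfrac12J^2-Kp\right)y . \tag{22}
$$
This fuchsian equation has exponent differences $1-\mu_n$ at $z_n$ and $\theta$ at infinity, with $\theta$ given by (12). The momenta are its accessory parameters, up to an affine map, and there are no apparent singularities.

We now use the classical argument for projective structures [19]. If $\mathrm{Im}\,D\ne0$, then $\theta$ is not real, and the monodromy is irreducible. Consider a variation which leaves all traces stationary. It has $\delta\theta=0$, and we can choose a basis of solutions whose monodromy matrices are stationary.

With $f=y_1/y_2$, the function $\xi=\delta f/f_z$ is then holomorphic and single valued away from the particles. In a local eigenbasis, $f$ is $(z-z_n)^{1-\mu_n}$, or $z^\theta$ at infinity, times a nonvanishing holomorphic function. Hence $\xi$ is regular at $z_n$, with $\xi(z_n)=-\delta z_n$, and $\xi=O(z)$ at infinity. Since $z_1=0$, $\xi$ is a multiple of $z$, and the variation is a rescaling.

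The traces are holomorphic in the $2\mathcal N-2$ complex coordinates at future infinity, and they are invariant under rescalings. They therefore have complex rank $2\mathcal N-3$. ∎

## 7 Quantization of the two particle system

By Theorem 2 and sect. 3.3, up to a function of time,
$$
H=\ln|P|^2+\mu(t)\ln|z|^2 .
$$
We put $\hat P=-il\,\partial_z$ with $l=4G_N\hbar$, acting on $L^2(\mathbb C,d^2z)$, and quantize the two terms separately. This ordering differs from the Laplace–Beltrami ordering of [3,4]. It has the advantage that the Hilbert space does not depend on $\mu$, which now varies with time.

With $z=re^{i\varphi}$, expand
$$
\Psi=\sum_n\int dk\,a_n(k,t)\,r^{-1+ik}e^{in\varphi}.
$$
The Hankel transform of a power shows that $(-\Delta/4)^b$ multiplies $r^{-1+ik}e^{in\varphi}$ by
$$
r^{-2b}\,\frac{\Gamma(x)\,\Gamma(\bar x+b)}{\Gamma(\bar x)\,\Gamma(x-b)},\qquad x=\frac{|n|+1+ik}2 .
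$$
Differentiating at $b=0$ gives
$$
\ln(-\Delta/4)=h_n(k)-\ln r^2,\qquad h_n(k)=2\,\mathrm{Re}\,\frac{\Gamma'(x)}{\Gamma(x)} .
$$
Since $\ln r$ acts on $a_n$ as $i\partial_k$, the Schrödinger equation is of first order. Up to an overall phase it reads
$$
(l\,\partial_t+2\alpha\,\partial_k)\,a_n=-ih_n(k)\,a_n .
$$
Its solution is
$$
a_n(k(t),t)=a_n(k_0,t_0)\exp\Big[-\frac il\int_{t_0}^th_n(k(t'))\,dt'\Big],\qquad
k(t)=k_0+\frac{\alpha(t)^2-\alpha(t_0)^2}{Kl}.
$$
The evolution is unitary up to and including future infinity, and the classical law (12) holds as an operator identity. As in (13), the masses enter only through the final value $\alpha=1-m$. We do not address the ordering problem for $\mathcal N\ge3$.
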